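\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hg}{\mathscr H_g}
\newcommand{\mg}{\mathscr M_g}
\newcommand{\ag}{\mathscr A_g}
\newcommand{\ug}{\mathscr U_g}
\newcommand{\sco}{\mathscr O}
\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}

\title[The hyperelliptic Torelli map]{A short proof of Landesman's theorem\\ on the hyperelliptic Torelli map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman proved that the Torelli map on the stack of hyperelliptic curves of genus $g\geq 2$ is a finite radicial map followed by an open immersion, that it is an immersion away from characteristic $2$, and that in characteristic $2$ its differential has a $(g-2)$-dimensional kernel everywhere. We give a short proof. One calculation finds the kernel in all characteristics. Finiteness comes from counting points on a theta divisor, with no use of stable curves or compactified moduli.
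\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 2$. Write $\hg$, $\mg$ and $\ag$ for the moduli stacks over $\bz$ of hyperelliptic curves of genus $g$, of all curves of genus $g$, and of principally polarized abelian varieties of dimension $g$. A \emph{curve} is always smooth and proper over its base, with geometrically connected fibers. Forgetting the double cover and then passing to the Jacobian defines
\[
\phi_g\colon \hg\xrightarrow{\iota_g}\mg\xrightarrow{\tau_g}\ag .
\]
A ring in a subscript indicates base change. As in \cite{Lan21}, a \emph{radimmersion} is a finite radicial morphism followed by an open immersion. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Landesman, \cite[Theorem 1.2]{Lan21}}]\label{theorem:main}
Let $g\geq 2$.
\begin{enumerate}
\item The map $\phi_g$ is a radimmersion over $\spec\bz$.
\item The maps $\phi_2$ and $\phi_{g,\bz[1/2]}$ are immersions.
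\item Suppose $g>2$ and $k$ is a field of characteristic $2$. Then the differential of $\phi_{g,k}$ has a $(g-2)$-dimensional kernel at every geometric point. The map $\phi_{g,k}$ is generically inseparable and is not an immersion.
\end{enumerate}
\end{theorem}

The open substack in (1) will be the locus $\ug\subset\ag$ where the theta divisor is geometrically integral. Generic inseparability means that, on \'etale charts, the extension of residue fields at each generic point of the source is inseparable.

\begin{remark}
Over a field of characteristic not $2$, the immersion statement goes back to Oort and Steenbrink \cite{OS79}; see \cite[Remark 1.3]{Lan21}. The only proof of the whole theorem that we know of is Landesman's. It presents $\hg$ using Hirzebruch surfaces, describes its tangent space by a Gaussian map, and quotes the formula for the codifferential of $\tau_g$. Characteristic $2$ is then treated separately, through a normal form for the general curve and semicontinuity. Part (1) is deduced from Alexeev's compactified Torelli map and a valuative criterion for radimmersions of stacks developed for the purpose.

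One can shorten that last step by quoting the finiteness of $\mg\to\ug$, which \cite[Theorem 2.1]{FS18} attributes to \cite{OS79}. This only moves the difficulty, since the proofs of finiteness known to us use either stable reduction or Matsusaka's characterization of Jacobians. The proof below needs none of these tools. Like Landesman's, it does use the classical Torelli theorem.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Recovering a hyperelliptic cover from the canonical map in families is due to L{\o}nsted and Kleiman \cite{LK79}. The link between the ramification of $\tau_g$ and deformations of the Abel--Jacobi map appears in work of Lange and Sernesi \cite{LS04} and of Ricolfi \cite{Ric20}. Polishchuk and Rains \cite[\S2.1]{PR19} compute the normal space to $\hg$ from the obstruction to deforming the map to $\bp^1$. The sources for the global argument are given in Remark~\ref{remark:matsusaka}. Our contribution is the combined calculation in Section~\ref{section:tangent} and the direct proof in Appendix~\ref{section:reduction}.
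\end{remark}

The proof has an infinitesimal part and a global part. A first order deformation of $C$ lies in the kernel of $d\phi_g$ exactly when both the double cover and the Abel--Jacobi map extend to it. So the kernel is dual to the space of quadratic differentials modulo those coming from $\bp^1$ and from the Jacobian. Write $C$ as $y^2+a(x)y=b(x)$ and put $\eta=dx/(2y+a)$. The Jacobian accounts for all quadratic differentials except the $g-2$ elements $x^iy\eta^2$. Since $dx=(2y+a)\eta$, the line accounts for twice these elements. This factor of $2$ is the only place where the characteristic enters.

For the global part, we let a curve degenerate inside an abelian scheme whose special fiber has integral theta divisor $\Theta$. If the limit has components $Z_1,\dots,Z_r$, then $\Theta$ is a sum of $g-1$ of them, with $Z_i$ used $n_i$ times, say. We exhibit $n_i+1$ points of $Z_i$ on a translate of $-\Theta$ not containing $Z_i$. The total degree is $g$, so $g\geq (g-1)+r$. Thus the limit cannot break, and good reduction follows.

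Section~\ref{section:background} lists the results we quote and sets up equations. Section~\ref{section:tangent} computes the kernel on tangent spaces, and Section~\ref{section:proof} proves Theorem~\ref{theorem:main}. The good reduction criterion, which applies to all curves, is proved in Appendix~\ref{section:reduction}.

\section{Background}\label{section:background}

\subsection{Key inputs}

The stacks $\mg$ and $\ag$ are separated Deligne--Mumford stacks of finite type over $\bz$ \cite{DM69,FC90}. Besides general facts on schemes, stacks and abelian varieties, we use three classical results on Jacobians. In the first two, $C$ is a curve of genus $g$ over a field, with a rational point, and $j\colon C\to J$ is the associated Abel--Jacobi embedding.

\begin{enumerate}
\item[(J1)] Pullback along $j$ gives isomorphisms $H^0(J,\Omega_J)\simeq H^0(C,\omega_C)$ and $\pic^0_J\simeq\pic^0_C$ \cite[Proposition 2.2, Lemma 6.9]{Mil86}.
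\item[(J2)] The sum of $g-1$ copies of $j(C)$, with its reduced structure, is a geometrically integral divisor. It induces the principal polarization of $J$ and has degree $g$ on $C$ \cite[Theorem 6.6, Lemma 6.7]{Mil86}.
\item[(J3)] (Torelli's theorem.) For hyperelliptic curves $C$ and $C'$ over an algebraically closed field, each isomorphism of their polarized Jacobians is induced by exactly one isomorphism $C\to C'$ \cite[Th\'eor\`eme 1]{Ser01}; see also \cite[Theorem 12.1]{Mil86}.
\end{enumerate}

\subsection{The stack $\hg$}

We use the same stack as \cite[Definition 2.1]{Lan21}.

\begin{definition}
An object of $\hg$ over a scheme $S$ is a finite locally free $S$-morphism $f\colon C\to P$ of degree $2$, where $C$ and $P$ are curves over $S$ of genus $g$ and $0$. Morphisms are cartesian diagrams.
\end{definition}

By the fibral flatness criterion, it is enough to ask that $f$ have degree $2$ on every fiber. Since $P$ is \'etale locally $\bp^1$, the stack $\hg$ is the quotient by $\mathrm{PGL}_2$ of the relative scheme of degree $2$ maps from the universal curve over $\mg$ to $\bp^1$. So $\hg$ is algebraic and of finite type over $\bz$.

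\subsection{Equations and differentials}\label{subsection:equations}

Let $f\colon C\to P$ be an object of $\hg(S)$. The sheaf $f_*\sco_C/\sco_P$ is invertible, and Euler characteristics show that it has degree $-g-1$ on fibers. \'Etale locally on $S$, we may therefore assume that $S=\spec R$, that $P=\bp^1_R$, and that this sheaf is $\sco(-g-1)$. As $H^1(\bp^1_R,\sco(g+1))=0$, we then have $f_*\sco_C\simeq\sco\oplus\sco(-g-1)$.

Identify $\sco(n)$ with $\sco(n\cdot\infty)$. Its global sections form the module $V_n\subset R[x]$ of polynomials of degree at most $n$, which is zero for $n<0$. Let $y$ be the standard generator of the summand $\sco(-g-1)$ over $\spec R[x]$. The projection formula gives
\begin{equation}\label{equation:sections}
H^0(C,f^*\sco(n))=V_n\oplus V_{n-g-1}\,y .
\end{equation}
In particular, over $\spec R[x]$ the curve has an equation
\[
y^2+ay=b,\qquad a\in V_{g+1},\quad b\in V_{2g+2}.
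\]
Over the other chart it has an equation of the same shape in $1/x$ and $y/x^{g+1}$. The usual generators of $\omega_{C/R}$ on these two smooth affine plane models are
\[
\eta=\frac{dx}{2y+a}\qquad\text{and}\qquad \frac{d(1/x)}{(2y+a)/x^{g+1}}=-x^{g-1}\eta .
\]
(Here $2y+a$ is nonzero on every fiber, because a purely inseparable cover of $\bp^1$ has genus $0$.) Hence multiplication by $\eta$ is an isomorphism $f^*\sco(g-1)\simeq\omega_{C/R}$, and \eqref{equation:sections} yields
\begin{equation}\label{equation:differentials}
H^0(\omega_{C/R})=V_{g-1}\,\eta,\qquad H^0(\omega_{C/R}^{\otimes2})=(V_{2g-2}\oplus V_{g-3}\,y)\,\eta^2 .
\end{equation}

\begin{lemma}\label{lemma:hg}
The functor $\iota_g$ is fully faithful, so $\hg$ is a separated Deligne--Mumford stack. Moreover, $\mathscr H_{g,k}$ is smooth over every field $k$.
\end{lemma}

\begin{proof}
By \eqref{equation:differentials}, the canonical map of $C/S$ is \'etale locally the composite of $f$ with the Veronese embedding $\bp^1\to\bp^{g-1}$. So $P$ is locally the scheme-theoretic image of the canonical map, and any isomorphism $C\to C'$ locally induces a compatible isomorphism $P\to P'$. This isomorphism is unique because $f$ is faithfully flat, so it exists globally.

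For smoothness we may take $k$ algebraically closed. An object over a finite local $k$-algebra has an equation as above, and we lift it along any surjection of such algebras by lifting the coefficients of $a$ and $b$.
\end{proof}

\section{The map on tangent spaces}\label{section:tangent}

Let $k$ be an algebraically closed field of any characteristic, and let $f\colon C\to\bp^1$ be an object of $\hg(k)$. Write $d\phi$ for the differential of $\phi_{g,k}$ at this point. Choose an Abel--Jacobi map $j\colon C\to J$, and put
\[
u=(f,j)\colon C\to Y=\bp^1\times J .
\]

\begin{lemma}\label{lemma:kernel}
The differential of $\iota_g$ identifies $\ker d\phi$ with the kernel of
\[
du\colon H^1(C,T_C)\to H^1(C,u^*T_Y).
\]
\end{lemma}

\begin{proof}
Let $C_\xi$ be the deformation of $C$ over $D=\spec k[\varepsilon]/(\varepsilon^2)$ with class $\xi\in H^1(C,T_C)$. The local extensions of $u$ to $C_\xi$ form a torsor under $u^*T_Y$. Trivializing $C_\xi$ on an affine cover shows that the class of this torsor is $du(\xi)$, up to sign. Thus $du(\xi)=0$ if and only if both $f$ and $j$ extend to $C_\xi$.

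By Lemma~\ref{lemma:hg}, the tangent space of $\mathscr H_{g,k}$ injects into $H^1(C,T_C)$. Since $\bp^1$ is rigid, the image consists of those $\xi$ for which $f$ extends.

It remains to see that $j$ extends if and only if $d\tau_g(\xi)=0$. If $\pic^0_{C_\xi/D}$ is the trivial deformation of $J$, lift the base point to a section of $C_\xi$. The resulting Abel--Jacobi map extends $j$. Conversely, an extension $C_\xi\to J\times D$ induces a homomorphism $\pic^0_J\times D\to\pic^0_{C_\xi/D}$. This is an isomorphism on the closed fiber by (J1), hence an isomorphism by flatness. So $\pic^0_{C_\xi/D}$ is a trivial deformation of abelian varieties. Its polarization is constant too, because a homomorphism of abelian schemes over $D$ is determined by its closed fiber \cite[Corollary 6.2]{MFK94}.
\end{proof}

\begin{proposition}\label{proposition:tangent}
The dual of $\ker d\phi$ is isomorphic to $V_{g-3}/2V_{g-3}$. Hence $\ker d\phi$ has dimension $g-2$ in characteristic $2$, and is zero otherwise.
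\end{proposition}

\begin{proof}
By (J1), we have $u^*\Omega_Y=f^*\Omega_{\bp^1}\oplus\bigl(H^0(\omega_C)\otimes\sco_C\bigr)$. So Lemma~\ref{lemma:kernel} and Serre duality identify $(\ker d\phi)^\vee$ with the cokernel of the multiplication map
\[
H^0(\omega_C\otimes f^*\Omega_{\bp^1})\oplus H^0(\omega_C)^{\otimes2}\longrightarrow H^0(\omega_C^{\otimes2})=(V_{2g-2}\oplus V_{g-3}\,y)\,\eta^2 .
\]
By \eqref{equation:differentials}, the second summand has image $V_{2g-2}\,\eta^2$. Since $dx$ identifies $\Omega_{\bp^1}$ with $\sco(-2)$, the first summand is $V_{g-3}\,\eta\otimes dx$, by \eqref{equation:sections}. For $p\in V_{g-3}$, the image of $p\,\eta\otimes dx$ is
\[
p\,(2y+a)\,\eta^2\equiv 2p\,y\,\eta^2 \pmod{V_{2g-2}\,\eta^2}.
\]
So the cokernel is $V_{g-3}/2V_{g-3}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

A \emph{theta divisor} on a principally polarized abelian variety over an algebraically closed field is an effective divisor inducing the polarization. It is unique up to translation. In a family, the polarization is \'etale locally induced by a line bundle, and a local generator of the pushforward of this bundle cuts out a flat proper family of theta divisors. Having geometrically integral fiber is an open condition in such a family \cite[12.2.4]{EGA}. It therefore defines an open substack $\ug\subset\ag$, through which $\phi_g$ factors by (J2).

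\begin{proposition}\label{proposition:proper}
The map $\hg\to\ug$ is proper.
\end{proposition}

\begin{proof}
The map is of finite type, and it is separated by Lemma~\ref{lemma:hg}. We check the valuative criterion for properness \cite[Theorem 11.5.1]{Ols16}. Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Suppose given $(A,\lambda)\in\ug(R)$, an object $f\colon C\to P$ of $\hg(K)$, and a polarized isomorphism $\pic^0_C\simeq A_K$. The criterion lets us replace $R$ by a discrete valuation ring dominating it. So we may assume that $C(K)\neq\emptyset$, that $R$ is complete, and that $k$ is algebraically closed. In particular $P\simeq\bp^1_K$.

By Theorem~\ref{theorem:reduction}, $C$ extends to a curve $X$ over $R$. Since $\ag$ is separated, the given isomorphism extends to a polarized isomorphism $\pic^0_{X/R}\simeq A$.

It remains to extend $f$. As $X$ is regular, $f^*\sco(1)$ extends to a line bundle $L$ on $X$. On each geometric fiber $L$ has degree $2$ and, by semicontinuity, $h^0\geq2$. A degree $1$ line bundle on a curve of positive genus has $h^0\leq1$. So on each geometric fiber $L$ has $h^0=2$ and no base points. By Grauert's theorem, $H^0(X,L)$ is free of rank $2$ and generates $L$. The resulting map $X\to\bp H^0(X,L)$ has degree $2$ on both fibers and extends $f$.
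\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose an \'etale cover $S\to\ug$ by a scheme, and let $\psi\colon S'\to S$ be the base change of $\hg\to\ug$. For every algebraically closed field $k$, the functor $\hg(k)\to\ug(k)$ is fully faithful by (J3) and Lemma~\ref{lemma:hg}. Hence so is $S'(k)\to S(k)$. Thus the geometric points of the Deligne--Mumford stack $S'$ have no nontrivial automorphisms, which makes $S'$ an algebraic space \cite[Theorem 2.2.5]{Con07}. Also $\psi$ is injective on geometric points, so it is radicial and quasi-finite. It is proper by Proposition~\ref{proposition:proper}, and therefore finite. This proves (1).

Each nonempty geometric fiber of $\psi$ is now the spectrum of a local Artin algebra with tangent space $\ker d\phi$. If $g=2$ or the characteristic is not $2$, Proposition~\ref{proposition:tangent} shows that this fiber is a reduced point. By Nakayama's lemma, a finite morphism whose nonempty geometric fibers are reduced points is a closed immersion. This proves (2).

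Finally, let $g>2$ and let $k$ be a field of characteristic $2$. Proposition~\ref{proposition:tangent} gives a kernel of dimension $g-2>0$ at every geometric point, so $\phi_{g,k}$ is not an immersion. Let $s'$ be a generic point of $S'_k$, with image $s\in S_k$. As $S'_k$ is reduced by Lemma~\ref{lemma:hg}, the fiber over $s$ is $\spec\kappa(s')$. The corresponding geometric fiber has nonzero tangent space, so $\kappa(s')/\kappa(s)$ is inseparable. This proves (3).
\end{proof}

\appendix
\section{A criterion for good reduction}\label{section:reduction}

\subsection{Statement of the criterion}

\begin{theorem}\label{theorem:reduction}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $C$ be a curve of genus $g\geq2$ over $K$ with a rational point. Suppose that its polarized Jacobian extends to a principally polarized abelian scheme $(A,\lambda)$ over $R$, and that the theta divisor of $A_k$ is integral. Then $C$ extends to a smooth proper curve over $R$.
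\end{theorem}

\begin{remark}\label{remark:matsusaka}
The statement is classical. So is the idea of specializing the Abel--Jacobi curve inside $A$ and using its degree, which underlies Hoyt's application \cite{Hoy63} of Matsusaka's characterization of Jacobians \cite{Mat59}; see also \cite{Ran81,Col84}. We can do without that characterization because the description of the theta divisor as a sum of curves also specializes. The count in Lemma~\ref{lemma:count} imitates Riemann's description of the intersection of a curve with a translate of its theta divisor.
\end{remark}

\subsection{Proving the criterion}

For a subset $Z$ of an abelian variety, write $n*Z$ for the sum $Z+\dots+Z$ of $n$ copies, with $0*Z=\{0\}$. If $\Theta$ is an integral theta divisor, then
\begin{equation}\label{equation:stabilizer}
\Theta+v\not\subset\Theta\qquad\text{for every point }v\neq0 .
\end{equation}
Indeed, an inclusion would be an equality of divisors, and would put $v$ in the kernel of the principal polarization.

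\begin{lemma}\label{lemma:count}
Let $\Theta$ be an integral theta divisor on a principally polarized abelian variety over an algebraically closed field. Suppose that $\Theta=n*Z+W$ as sets, where $n\geq0$, and $Z$ and $W$ are integral closed subschemes with $\dim Z=1$. Then $\Theta\cdot Z\geq n+1$.
\end{lemma}

\begin{proof}
Fix distinct points $z,z_0\in Z$. Choose a general point $(z_1,\dots,z_n,w)$ of the irreducible variety $Z^n\times W$, and put
\[
t=z_0+z_1+\dots+z_n+w .
\]
Then $z_0,\dots,z_n$ are distinct and $t-z_0$ is a general point of $\Theta$. By \eqref{equation:stabilizer} with $v=z_0-z$, we have $t-z\notin\Theta$. So the divisor $t-\Theta$ does not contain $Z$. It does contain all of $z_0,\dots,z_n$, since $t-z_i\in n*Z+W$. Translations and $[-1]$ preserve the algebraic equivalence class of a divisor, so $\Theta\cdot Z=(t-\Theta)\cdot Z\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:reduction}]
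Embed $C$ in $A_K$ by an Abel--Jacobi map, and let $X$ be the normalization of its closure in $A$. The map $j\colon X\to A$ is finite because $R$ is complete. So $X$ is flat and proper over $R$, with generic fiber $C$. We will show that $X_k$ is integral and smooth.

Let $\Theta\subset A$ be the closure of $(g-1)*C$. As $A$ is regular, $\Theta$ is a Cartier divisor, and it is flat over $R$. It induces $\lambda$ over $K$ by (J2), and hence over $R$. So $\Theta_k$ is a theta divisor, and it is integral by hypothesis. The fiber power $X^{g-1}$ is proper over $R$, and its generic fiber is dense by flatness. Therefore the sum map $X^{g-1}\to A$ has image $\Theta$, and $\Theta_k=(g-1)*j(X_k)$ as sets.

Let $X_1,\dots,X_r$ be the irreducible components of $X_k$, with multiplicities $m_1,\dots,m_r$. Each $Z_i=j(X_i)$ has dimension one. The irreducible set $\Theta_k$ is the union of the finitely many closed sets $n_1*Z_1+\dots+n_r*Z_r$ with $n_i\geq0$ and $\sum n_i=g-1$. So it equals one of them, and we fix the corresponding $n_i$. The degree of $j^*\sco(\Theta)$ is $g$ on $C$ by (J2), hence also on $X_k$. Applying Lemma~\ref{lemma:count} to each $Z_i$ gives
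\[
g\;\geq\;\sum_i m_i\,(\Theta_k\cdot Z_i)\;\geq\;\sum_i m_i(n_i+1)\;\geq\;(g-1)+\sum_i m_i .
\]
Thus $r=1$ and $m_1=1$. Being a Cartier divisor in a normal scheme, $X_k$ has no embedded points, so it is integral. By flatness its arithmetic genus is $g$.

Suppose $X_k$ is singular, so that its normalization has genus at most $g-1$. Up to translation, the map from this normalization to $A_k$ factors through a homomorphism from its Jacobian. So $Z_1$ lies in a coset of an abelian subvariety $B$ of dimension at most $g-1$. Then $\Theta_k=(g-1)*Z_1$ also lies in a coset of $B$, and must equal that coset by dimension. Hence $\Theta_k$ is invariant under $B$, and $\dim B=g-1>0$. This contradicts \eqref{equation:stabilizer}, so $X_k$ is smooth.
\end{proof}

\end{document}
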